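\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark*}{Remark}
\newcommand{\FFF}{\mathbb F}
\newcommand{\CCC}{\mathbb C}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\alt}{\mathcal A}
\newcommand{\sym}{\mathcal S}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gL}{\Gamma L}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AgL}{A\Gamma L}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
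\title{Primitive Permutation Groups with a Cyclic Subgroup Having Few Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a primitive permutation group of degree $n$ containing an element with exactly $c$ cycles. Such groups were classified by M\"uller for $c=2$, and by Guest, Morris, Praeger and Spiga for $c\le4$. We describe them for all $c\le n^{1/4}$, and show that the description fails in the range $c\le n^{1/4}+1$. With no restriction on $n$, we prove that $A$ has rank at most $c(2c+1)/3$ if $c\ge2$. This bound is attained for infinitely many $c$. We give an application to rational functions with $c$ poles.
\end{abstract}

\section{Introduction}

We prove two results about a finite primitive permutation group in terms of the number of cycles of one of its elements. Fixed points count as cycles. The first result holds in every degree.

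\begin{Theorem}\label{T:rank}
A primitive permutation group which contains an element with exactly $c\ge2$ cycles has rank at most $c(2c+1)/3$.
\end{Theorem}

Equality occurs whenever $p=2c-1$ is a prime $\ge5$. Indeed, $\sym_3$ acts irreducibly on $\FFF_p^2$, and $\FFF_p^2\rtimes\sym_3$ has rank $(p^2+3p+2)/6=c(2c+1)/3$. A reflection followed by a non-trivial translation along its axis has one cycle of length $p$ and $(p-1)/2$ cycles of length $2p$.

The second result is a classification. If the degree is at least $c^4$, then the group is built from alternating, projective and affine groups in their natural actions, apart from a short explicit list. The statement is in Section \ref{S:Result}, where we also show that $c^4$ cannot be lowered to $(c-1)^4$.

Both questions have a long history. By theorems of Burnside and Schur, a primitive group with a full cycle is doubly transitive or solvable of prime degree. Wielandt \cite[\S31]{Wi} showed that a primitive group of degree $2p$, $p$ a prime, has rank at most $3$. The classification of the finite simple groups led to the lists for $c=1$ (Feit \cite{Feit}) and $c=2$ (M\"uller \cite{Mu}), and M\"uller deduced from his list that the rank is at most $3$ for $c=2$. His motivation was that the monodromy group of an indecomposable rational function with $c$ poles is primitive and has an element with $c$ cycles. We return to this in Section \ref{S:App}. The best previous result is due to Guest, Morris, Praeger and Spiga \cite{GMPS1,GMPS2,GMPS3}, who treated elements of order at least $n/4$ and deduced the classification for $c\le4$. We know of no earlier classification or rank bound for larger $c$.

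As in these papers, we go through the cases of the Aschbacher--O'Nan--Scott Theorem and compare element orders with degrees. We use the order bounds of \cite{GMPS1}, and the lists for $c\le2$, but not the lists for $c=3,4$. Our proofs depend on the classification of the finite simple groups, except for the affine case of Theorem \ref{T:rank} with $c\ge3$. So M\"uller's question about a classification-free proof of the rank bound is not answered here.

\section{Notation and Elementary Results}

\begin{description}
\item[Permutations:] $c(\sigma)$ is the number of cycles of $\sigma$, and $\chi(\sigma)$ is its number of fixed points. If $\sigma$ has degree $n$ and $c$ cycles, then $n\le c\ord(\sigma)$. Hence
\begin{equation}\label{34}
c^4\le n\quad\text{implies}\quad\ord(\sigma)\ge n^{3/4}.
\end{equation}
We have $c(\sigma)\le c(\sigma^j)\le j\,c(\sigma)$. On a cartesian product, $c(\sigma\times\sigma')\ge c(\sigma)c(\sigma')$, with equality if the orders are coprime.
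\item[Groups:] $A_1$ is a point stabilizer of the permutation group $A$, and $\mu(X)$ is the least index of a proper subgroup of $X$. For a non-abelian simple group $S$, let $o(S)$ be the largest order of an element of $\Aut(S)$. We write $\alt_5$, $\PSL_3(2)$ and $\alt_6$ as $\PSL_2(q)$ with $q=5,7,9$.
\item[The bound:] We put $F(c)=c(2c+1)/3$.
\end{description}

\begin{Lemma}\label{L:rank}
Let $B$ be primitive of degree $m$ and not affine. Let $N\ne1$ be a normal subgroup of rank $r$.
\begin{itemize}
\item[(a)] $B$ has rank at most $(m+2)/3$.
\item[(b)] Let $K\ne1$ be $N_1$ or the last term of the derived series of $N_1$. Then the non-trivial subdegrees of $N$ are at least $\mu(K)$. In particular, $r\le(m+1)/2$ if $N$ is not regular.
\item[(c)] Let $\sigma\in B$ have $c\ge3$ cycles. If the non-trivial subdegrees of $N$ are at least $b$, and $2mb\ge3\ord(\sigma)^2$, then $r\le F(c)$.
\item[(d)] Let $\sigma\in B$ have $c\ge3$ cycles. If all non-trivial irreducible characters of $N$ have degree at least $\frac54\ord(\sigma)$, then $r\le F(c)$.
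\end{itemize}
\end{Lemma}

\begin{proof}
(a) The non-trivial subdegrees of $B$ are at least $3$, see \cite[18.7]{Wi}.

(b) If $K$ fixes a second point, then by orders it is the corresponding subgroup of the stabilizer in $N$ of that point. So $K$ is normal in two distinct point stabilizers of $B$. These generate $B$, a contradiction.

(c) We have $r<1+m/b\le1+\frac23(m/\ord(\sigma))^2\le1+\frac23c^2\le F(c)$.

(d) The multiplicities of the non-trivial constituents of the permutation character of $N$ have sum less than $4c/5$. So $r<1+(4c/5)^2\le F(c)$.
\end{proof}

\subsection{The Aschbacher--O'Nan--Scott Theorem}\label{S:ONS}

We use the following form, see \cite{LPS}. A primitive group $A$ of degree $n$ is of one of three kinds, where $S$ is a non-abelian simple group.
\begin{description}
\item[Affine action.] $A=V\rtimes A_1$ acts on $V=\FFF_p^d$, and $A_1$ is irreducible.
\item[Regular action.] $A=S^\ell\rtimes A_1$ with $n=\abs S^\ell$, and $A_1$ permutes the $\ell$ factors faithfully.
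\item[Product action.] $N^\ell\trianglelefteq A\le B\wr\sym_\ell$ acts on $\Delta^\ell$, $\ell\ge1$, and permutes the coordinates transitively. Here $B$ is primitive on $\Delta$, with non-regular socle $N$. Either $B$ is \emph{almost simple} and $N=S$, or $B$ is in \emph{diagonal action}. The latter means that $N=S^k$ with $k\ge2$, that $N_1$ is the diagonal subgroup, and that $B\le S^k.(\Out(S)\times\sym_k)$.
\end{description}

\subsection{Element Orders in Simple Groups}\label{S:orders}

Element orders in $\sym_s$ are at most $e^{s/e}<1.445^s$, see \cite{Mu}. For classical groups, \cite[Theorem 2.16]{GMPS1} gives the following.
\begin{itemize}
\item $o(\PSL_d(q))=(q^d-1)/(q-1)$ for $(d,q)\ne(2,4),(3,2)$.
\item For odd $d$, $o(\PSU_d(q))\le q^{d-1}+q$, except that $o(\PSU_5(2))=24$. For even $d$, $o(\PSU_d(q))$ is $q^{d-1}+1$ if $q>2$, and $2^{d-1}+4$ if $q=2$.
\item $o(S)\le q^{\rho+1}/(q-1)$ if $S\ne\alt_6$ is symplectic or orthogonal of untwisted Lie rank $\rho$.
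\end{itemize}
For the types $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, the element orders in $S$ itself are at most $q^{\rho+1}/(q-1)$, see \cite[Lemma 1.3]{VGM} and the explicit orders in \cite{KS,GZ,Bu}. For ${}^2B_2(q)$ and ${}^2G_2(q)$ in characteristic $p$ they are at most $q+\sqrt{pq}+1$. For $E_8(q)$ and ${}^2F_4(q)$ we multiply the bounds $(q+1)^8$ and $(\sqrt q+1)^4$ for the order of a torus by the bounds $29p$ and $16$ for unipotent orders. Multiplication by $\abs{\Out(S)}$ now gives the bounds in Table \ref{Tb:Ex}. The values of $\mu(S)$ are taken from \cite[Table 4]{GMPS1} throughout. For sporadic groups, where $o(S)\le119$, and for other small groups we use the atlas \cite{ATLAS}.

Comparing these bounds with the group orders, and with the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}, gives

\begin{Lemma}\label{L:o}
\begin{itemize}
\item[(a)] $o(S)^2<\abs S$ for all $S$, and $o(S)^3<\abs S$ unless $S=\PSL_2(q)$.
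\item[(b)] If $S$ is of Lie type and has a non-trivial projective representation of degree $d\ge13$ in non-defining characteristic, then $o(S)\le d^2$.
\end{itemize}
\end{Lemma}

\section{Elements with Few Cycles}

\subsection{Previous Results}

We need the following consequences of \cite[Theorem 4.1]{Feit} and \cite[Theorem 3.3, Corollary 3.4]{Mu}. Parts (b) and (c) refer to the list in the next section.

\begin{Theorem}[Feit, M\"uller]\label{T:FM}
Let $B$ be primitive of degree $m$, with an element having $c\le2$ cycles.
\begin{itemize}
\item[(a)] If $c=2$, then $B$ has rank at most $3$. If $B$ is almost simple, then its socle is doubly transitive, or $c=2$ and the socle is $\alt_5$ of degree $10$ and rank $3$.
\item[(b)] If $c^4\le m$ and $B$ is almost simple, then its socle is as in case II of Theorem \ref{T:main}.
\item[(c)] If $c^4\le m$ and $B$ is affine, with $B_1$ a primitive linear group, then $B$ is as in case I(a) or I(b) of Theorem \ref{T:main}.
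\end{itemize}
\end{Theorem}

\subsection{Classification Result}\label{S:Result}

\begin{Theorem}\label{T:main}
Let $A$ be a primitive permutation group of degree $n$ which contains an element with $c\le n^{1/4}$ cycles. Then $n=m^\ell$ with $\ell\ge1$, and $A\le B\wr\sym_\ell$ in product action, where $B$ is primitive of degree $m$ and one of the following holds.
\begin{itemize}
\item[I.] (Affine action) $A$ and $B$ are affine, and one of the following holds.
\begin{itemize}
\item[(a)] $m=q^d$ and $\SL_d(q)\le B_1\le\gL_d(q)$, where $d\ge1$;
\item[(b)] $m=16$ and $B_1\in\{\sym_5,\alt_6,\sym_6,\alt_7\}$, or $m=25$ and $[\GL_2(5):B_1]=5$;
\item[(c)] $m=q^2$ with $q=9$ or $11$, and $\SL_2(5)\trianglelefteq B_1\le\gL_2(q)$.
\end{itemize}
\item[II.] (Almost simple component) $B$ is almost simple with socle $S$, $S^\ell\trianglelefteq A$, and one of the following holds.
\begin{itemize}
\item[(a)] $S=\alt_m$ in natural action;
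\item[(b)] $S=\PSL_d(q)$ on the $m=(q^d-1)/(q-1)$ points of the projective space;
\item[(c)] $m=11$ and $S=\PSL_2(11)$, or $m\in\{11,22,23,24\}$ and $S=\M_m$.
\end{itemize}
\end{itemize}
\end{Theorem}

The theorem describes the component $B$; it does not list the subgroups $A$ of $B\wr\sym_\ell$. Every line occurs with $\ell=1$. Except for I(c), the examples are in \cite{Feit,Mu}. In I(c), take $B_1=\FFF_q^\star\SL_2(5)$. There is an element with cycle lengths $1,40,40$ if $q=9$, and one with cycle lengths $11,55,55$ if $q=11$.

\begin{Remark*}
The range of $c$ is best possible. The group $\PGL_4(q)$ is primitive on the $n=(q^2+1)(q^2+q+1)$ planes in $\FFF_q^4$, and this action is not in the list. A Singer cycle permutes the $q^2+1$ one-dimensional $\FFF_{q^2}$-subspaces of $\FFF_{q^4}$ in one cycle, and the other planes in $q$ regular cycles. So $c=q+1<n^{1/4}+1$.
\end{Remark*}

We prove Theorems \ref{T:rank} and \ref{T:main} together, one type of action at a time.

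\subsection{Affine Action}

\subsubsection{The Rank}

\begin{Proposition}\label{P:affrank}
Theorem \ref{T:rank} holds for affine groups.
\end{Proposition}

\begin{proof}
Let $A=V\rtimes A_1$ with $V=\FFF_p^d$ have rank $r$, and let $\sigma\in A$ have $c$ cycles. By Theorem \ref{T:FM} we may assume $c\ge3$. If $\sigma$ has a fixed point, then $r\le c$. So assume it has none. Then $d\ge2$, and the linear part $h$ of $\sigma$ has the eigenvalue $1$.

Write $V=U\oplus W$, with $h$ unipotent on $U$ and $h-1$ invertible on $W$. After a shift of the origin, $\sigma=\sigma_U\times h_W$. Put $a=\dim U$ and $p^b=\ord(\sigma_U)$, so $a,b\ge1$. Since $\sigma_U$ is given by a unipotent matrix of size $a+1$, the map $h_U$ has a Jordan block of size at least $p^{b-1}$. Also $\sigma^{p^b}=h^{p^b}$. Thus
\[
a\ge p^{b-1},\qquad c\ge c(\sigma_U)\ge p^{a-b},\qquad c(h)\le p^bc.
\]

Choose an $h$-invariant linear form $\varphi\ne0$. Let $O\ne\{0\}$ be an orbit of $A_1$, and put $s=\abs{\varphi(O)}$. The fibers of $\varphi$ are $h$-invariant, so $O$ contains at least $s$ cycles of $h$. By irreducibility, the dual space has a basis consisting of $\varphi$ and $d-1$ of its images under $A_1$. Each of these forms takes $s$ values on $O$. Hence
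\begin{equation}\label{grid}
\text{each fiber of $\varphi$ on $O$ has at most $s^{d-1}$ points.}
\end{equation}
As $\abs O>1$, we get $s\ge2$. Therefore $r\le(c(h)+1)/2\le(p^bc+1)/2$, which is at most $F(c)$ if $3p^b\le4c+1$.

So assume $3p^b>4c+1$. Then $p^b\ge5$ and $c<p^b$, hence $p^{b-1}\le a<2b$. This leaves $a=b=1$, or $(p,b,a)=(3,2,3)$, $(2,3,4)$, $(2,3,5)$.

In the last three cases $c\le6$ if $p=3$, and $c\le5$ if $p=2$. The Jordan type of $h_U$ is $(3)$, $(4)$, $(4,1)$ or $(5)$. Accordingly $c(h_U)=11,6,12,8$, while $c(\sigma_U)\ge3,2,4,4$. Thus $c(h_W)\le2$, so $h_W$ is trivial or a Singer cycle, and its order is prime to $p$. We get $c(h)=c(h_U)c(h_W)\le11c/3$, and $r\le(11c+3)/6\le F(c)$.

Now let $a=b=1$, so $c<p$.

\emph{Suppose $d\ge3$.} If $W$ had two distinct irreducible $h$-submodules $W'$ and $W''$, then $h$ would have at least $p-1$ cycles on the pairs of non-zero vectors in $W'\times W''$, because $p-1$ divides both $\abs{W'}-1$ and $\abs{W''}-1$. This would give $c>p$. So the $p'$-part of $h$ generates a field of endomorphisms of $W$, and acts semiregularly on $W\setminus\{0\}$. Hence the vectors of $W$ whose cycles are shorter than $\ord(h)$ lie in a proper subspace. Every orbit $O\ne\{0\}$ spans $V$, so it contains a cycle of length $\ord(h)\ge p^{d-1}/c$. By \eqref{grid}, $s\ge p/c^{1/(d-1)}\ge p/\sqrt c$. Thus $r\le1+c^{3/2}\le F(c)$.

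\emph{Suppose $d=2$.} Then $h$ is a reflection of some order $k\ge2$, and $p-1=k(c-1)$. If $p$ divides $\abs{A_1}$, then $\SL_2(p)\le A_1$ and $r=2$. So assume otherwise, and let $R$ be the normal closure of $h$ in $A_1$.

If $R$ is reducible, then some $x\in A_1$ interchanges the eigenlines of $h$. The group $\langle h,h^x\rangle\cong C_k\times C_k$ has $c^2$ orbits, and $x$ permutes them, fixing at most $c$. So $r\le(c^2+c)/2\le F(c)$.

If $R$ is irreducible, then it lifts to an irreducible complex reflection group, with the same dimensions of fixed spaces. Let $d_1\le d_2$ be its degrees. By \cite{ST}, $\abs R=d_1d_2$ and $\sum_{x\in R}\chi(x)=(p+d_1-1)(p+d_2-1)$. The list in \cite{ST} shows that $d_1\ge k$ and $d_2\ge3k/2$. Indeed, $G(u,v,2)$ has degrees $u$ and $2u/v$, which are not both $2$, and $k=2$ or $k\mid u/v$. The other groups have $k\le5$, with degrees at least $(4,6)$, $(8,12)$, $(20,30)$ for $k\le3$, $k=4$, $k=5$. Therefore
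\[
r\le\Bigl(1+\frac{p-1}{d_1}\Bigr)\Bigl(1+\frac{p-1}{d_2}\Bigr)\le c\Bigl(1+\frac{2(c-1)}3\Bigr)=F(c).\qedhere
\]
\end{proof}

\subsubsection{The Groups}

The use of Lang's Theorem in the next lemma is taken from \cite{Mu}.

\begin{Lemma}\label{L:aff}
Let $\sigma\in\AgL_d(q)$, where $d\ge2$ and $m=q^d$. Let $h\in\gL_d(q)$ be its image.
\begin{itemize}
\item[(a)] If $h\notin\GL_d(q)$, then $\ord(\sigma)\le2\sqrt m$.
\item[(b)] If $h\in\GL_d(q)$ has order $\omega$ modulo scalars, then $\ord(\sigma)\le q\omega$. If $\sigma$ has a fixed point, then $\ord(\sigma)\le(q-1)\omega$.
\item[(c)] If $d=4$, $q\ge3$, and $h\in\GL_4(q)$ preserves a non-degenerate bilinear form up to a scalar factor, then $\ord(\sigma)<q^3$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $p$ be the characteristic.

(a) Elements of $\AGL_d(q_0)$ have order at most $q_0^d$. This follows from the decomposition $U\oplus W$ above, as the two parts have orders at most $\abs U$ and $\abs W$. Replacing $\sigma$ by another generator of $\langle\sigma\rangle$, we may assume that it induces the field automorphism $x\mapsto x^{q_0}$, where $q=q_0^f$ and $f\ge2$. By Lang's Theorem, $\sigma^f$ is conjugate over the algebraic closure to an element of $\AGL_d(q_0)$. So $\ord(\sigma)\le fm^{1/f}\le2\sqrt m$, since $m\ge4^f$.

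(b) If $\sigma$ has a fixed point, then $\ord(\sigma)=\ord(h)\le(q-1)\omega$. Otherwise $h$ has the eigenvalue $1$, so $h^\omega=1$ and $\sigma^\omega$ is a translation.

(c) The eigenvalues of $h$ are permuted by $\lambda\mapsto\nu/\lambda$ for some $\nu\in\FFF_q^\star$. Suppose that an eigenvalue $\lambda$ has degree at least $3$ over $\FFF_q$. Then $\nu/\lambda=\lambda^{q^i}\ne\lambda$ for some $i$, and $\lambda^{q^{2i}}=\lambda$. So $\lambda$ has degree $4$, and $\lambda^{q^2+1}=\nu$. By (b), $\ord(\sigma)\le(q-1)(q^2+1)<q^3$.

Otherwise the $p'$-part of $\ord(\sigma)$ divides $q^2-1$, and we are done if the $p$-part is at most $q$. As $\sigma$ is given by a matrix of size $5$, there remain $q=3$ and $q=4$, with $p$-parts $9$ and $8$. In these cases $h$ has a Jordan block of size at least $3$, so its eigenvalues lie in $\FFF_q$. Then $\ord(\sigma)\le18$ or $24$, respectively.
\end{proof}

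\begin{Proposition}\label{P:affine}
Let $B$ be affine of degree $m$, with $B_1$ a primitive linear group. Suppose that $\sigma\in B$ has $c$ cycles, where $c^4\le m$. Then $B$ is as in case I of Theorem \ref{T:main}.
\end{Proposition}

\begin{proof}
By Theorem \ref{T:FM} we may assume $c\ge3$, so $m\ge81$. Choose $q$ maximal with $B_1\le\gL_d(q)$, $m=q^d$. Assume that $d\ge2$ and $\SL_d(q)\not\le B_1$. By \eqref{34} and Lemma \ref{L:aff}, the linear part $h$ of $\sigma$ lies in $\GL_d(q)$, and its order $\omega$ modulo scalars satisfies
\begin{equation}\label{omega}
\omega\ge q^{3d/4-1}.
\end{equation}
Let $Z$ be the group of scalars, and let $M$ be a maximal subgroup of $B_1Z\SL_d(q)$ which contains $B_1Z$. Then $\SL_d(q)\not\le M$, so Aschbacher's Theorem applies to $M$, see \cite[Theorem 1.2.1]{KL} and \cite{BHR}. The reducible, imprimitive and extension field cases are excluded by our assumptions. We go through the others.

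\emph{Dimension $2$.} Here $q\ge9$. Suppose that $M$ is a subfield group, with $q=q_0^k$. If $k\ge3$, then $\omega\le q_0+1<\sqrt q$, contrary to \eqref{omega}. If $k=2$, then $h$ acts as a tensor product on $\FFF_q^2=\FFF_{q_0}^2\otimes\FFF_q$. So it preserves the product of the two determinant forms over $\FFF_{q_0}$ up to a factor, and Lemma \ref{L:aff}(c) contradicts \eqref{34}.

Hence $q$ is odd, and the image of $M\cap\GL_2(q)$ in $\PGL_2(q)$ lies in $\sym_4$ or $\alt_5$. So $\omega\le5$. If $\sigma$ has a fixed point, then $c\ge1+(q+1)/\omega$. If not, then either $h$ is unipotent and $c\ge q$, or $h=\mathrm{diag}(1,\lambda)$ with $\lambda\ne1$ and $c=(q/p)(1+(q-1)/\omega)$. From $3\le c\le\sqrt q$ we get $q\le13$, then $c=3$ and $\omega=5$, and so $q=9$ or $11$. The image of $B_1\cap\GL_2(q)$ in $\alt_5$ is $C_5$, dihedral of order $10$, or $\alt_5$. In the first two cases $B_1$ normalizes the algebra $\FFF_q[h]$, contrary to primitivity or to the choice of $q$. So we have case I(c).

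From now on $d\ge3$, and we derive a contradiction, usually to \eqref{omega}. We use $q^d\ge81$ and Section \ref{S:orders} without further mention.

\emph{Symplectic and orthogonal groups.} If $d=3$, then $q\ge5$ and $\omega\le q+1<q^{5/4}$. Lemma \ref{L:aff}(c) excludes $d=4$. If $d\ge5$, then $\omega\le q^{\lfloor d/2\rfloor+1}/(q-1)$. This is less than $q^{3d/4-1}$ unless $(d,q)=(8,2)$, where $\omega\le30<32$.

\emph{Unitary groups.} Here $q=q_0^2$, and $\omega\le\frac32q_0^{d-1}<q_0^{3d/2-2}$.

\emph{Subfield groups.} Here $\omega\le(q_0^d-1)/(q_0-1)$. If $d=3$ and $q=q_0^2$, then $q_0\ge3$ and $\omega<q_0^{5/2}$. Otherwise $\omega<q_0^d\le q^{3d/4-1}$.

\emph{Tensor products.} Let $d=d_1d_2$ with $2\le d_1<d_2$. Then $\omega$ is the least common multiple of element orders of $\PGL_{d_1}(q)$ and $\PGL_{d_2}(q)$. So $\omega\le(q^{d_1}-1)(q^{d_2}-1)/(q-1)^2$, and \eqref{omega} leaves $(q,d_1,d_2)=(2,2,4)$, $(2,2,5)$, $(3,2,3)$. In the first case $\omega\le30<32$. In the other two, \eqref{omega} forces $\omega=93$ and $\omega=52$. Then both factors of $h$ are irreducible, of coprime degrees, so $1$ is not an eigenvalue of $h$. Thus $\ord(\sigma)\le(q-1)\omega<m^{3/4}$.

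\emph{Tensor powers.} Let $d=a^t$ with $a\ge3$, $t\ge2$. If element orders in $X\ne1$ are at most $y$, then those in $X\wr\sym_t$ are at most $y^t$, because $jy\le y^j$. So $\omega\le(q^2+q+1)^2<q^{23/4}$ if $d=9$, and $\omega<q^{at}\le q^{3d/4-1}$ otherwise.

\emph{Normalizers of groups of symplectic type.} Here $d=r^k$ for a prime $r$, with $q\equiv1$ modulo $r$, and modulo $4$ if $r=2$. The image of $h$ lies in $r^{2k}.\Sp_{2k}(r)$. If $d=3$, then $\omega\le9$ and $q\ge7$. If $d=4$, then $\omega\le12$ and $q\ge5$. If $d\ge5$, then $\omega\le r(d^2-1)<d^3<q^{3d/4-1}$.

\emph{Almost simple groups.} Now $M/Z$ is almost simple with socle $T$, so $\omega\le o(T)$. The representation of the covering group of $T$ is absolutely irreducible, is not realized over a proper subfield, and preserves no non-degenerate bilinear or hermitian form.

For $d\le12$ these groups are listed in \cite[Chapter 8]{BHR}. Each satisfies one of the following, and so violates \eqref{omega}.
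\begin{itemize}
\item $T$ is $\PSL_3(q)$ with $d=6,10$, or $\PSL_3(q^2)$ with $d=9$, or $\PSL_4(q)$ or $\PSL_5(q)$ with $d=10$.
\item $d=3,4,5$, with $q\ge11,7,3$ respectively, and $o(T)\le12$.
\item $d\ge6$, $o(T)\le40$, and either $q\ge3$ or $d\ge9$.
\end{itemize}

Let $d\ge13$. Then $2^{3d/4-1}$ exceeds both $d^2$ and $1.445^{d+2}$. This excludes the sporadic groups, and by Lemma \ref{L:o}(b) the groups of Lie type in non-defining characteristic. It also excludes $\alt_s$, since $s\le d+2$ by \cite[Proposition 5.3.7]{KL}.

So $T$ is of Lie type over a field $\FFF_u$ of characteristic $p$. If $-1$ lies in the Weyl group, then all irreducible modules are self-dual. For the remaining twisted groups, the dual of an irreducible module is its image under $x\mapsto x^u$. In either case a form would be preserved. Thus $T$ is $\PSL_s(u)$ with $s\ge3$, or $\mathrm P\Omega^+_{2s}(u)$ with $s\ge5$, or $E_6(u)$. By \cite[Proposition 5.4.6]{KL}, $u=q^k$ and $d=d_0^k$, where $d_0$ is the dimension of a non-trivial module. In the three cases $d_0\ge s$, $2s$, $27$, and $o(T)\le u^s$, $u^{s+1}$, $u^8$. In the first case with $k=1$, the module is not the natural one or its dual, so $d\ge s(s-1)/2$ by \cite[Proposition 5.4.11]{KL}. Together with $d\ge13$, these bounds give $o(T)<q^{3d/4-1}$.
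\end{proof}

\subsection{Product Action}

Let $\sigma=(\sigma_1,\dots,\sigma_\ell)\tau\in B\wr\sym_\ell$ act on $\Delta^\ell$, where $\abs\Delta=m$. For a cycle $\gamma$ of $\tau$ of length $j$, let $\sigma_\gamma$ be the permutation induced on the corresponding factor $\Delta^j$. Let $\beta_\gamma\in B$ be the product of the $\sigma_i$ along $\gamma$. Then $c(\sigma)\ge\prod_\gamma c(\sigma_\gamma)$, and $\sigma_\gamma=\beta_\gamma$ if $j=1$.

\begin{Lemma}\label{L:prod}
If $j\ge2$ and $t=c(\beta_\gamma)$, then
\[
c(\sigma_\gamma)\ge\frac1j\bigl(m+t(t-1)\bigr)^{j/2}.
\]
If $m\ge5$ and $c(\sigma)^4\le m^\ell$, then $B$ contains an element $\beta$ with $c(\beta)^4\le m$.
\end{Lemma}

\begin{proof}
The $j$ components of $\sigma_\gamma^j$ are conjugate to $\beta_\gamma$. So $c(\sigma_\gamma^j)$ is the mean value of $\chi^j$ on $\langle\beta_\gamma\rangle$. This is at least $E^{j/2}$, where $E$ is the mean value of $\chi^2$. If $n_1,\dots,n_t$ are the cycle lengths of $\beta_\gamma$, then $E=\sum_{u,v}\gcd(n_u,n_v)\ge m+t(t-1)$. The first claim follows.

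As $j^{4/j}<5$, we get $c(\sigma_\gamma)^4>m^j$ if $j\ge2$ and $m\ge5$. So in the second claim some $\gamma$ of length $1$ has $c(\beta_\gamma)^4\le m$.
\end{proof}

\begin{Lemma}\label{L:prodrank}
Let $N^\ell\trianglelefteq A\le B\wr\sym_\ell$ be as in Section \ref{S:ONS}, with $\ell\ge2$. Suppose that the rank $r$ of $N$ satisfies $r\le\max(2,c(\beta)^2)$ for all $\beta\in B$. If $\sigma\in A$ has $c$ cycles, then $A$ has rank at most $(c^2+c)/2$.
\end{Lemma}

\begin{proof}
The orbits of $N^\ell$ on ordered pairs of points correspond to $\ell$-tuples of such orbits of $N$. The group $A$ permutes these $r^\ell$ tuples. A fixed tuple is determined by its first entry, because $A$ is transitive on the coordinates. So $A$ has rank at most $(r^\ell+r)/2$, and it suffices to show $r^\ell\le c^2$.

Suppose $r\ge3$. Let $\gamma$ have length $j$, and put $t=c(\beta_\gamma)$, so $t^2\ge r$. Lemma \ref{L:rank}(b) gives $m+t(t-1)\ge2r-1+r/2\ge2.1r$. As $j^{2/j}<2.1$, Lemma \ref{L:prod} yields $c(\sigma_\gamma)^2\ge r^j$ for $j\ge2$. This holds for $j=1$ too, so $c^2\ge r^\ell$.

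Suppose $r=2$. Since $m\ge5$, we have $c(\sigma_\gamma)^2\ge\lceil5^{j/2}/j\rceil^2\ge2^{j+1}$ for $j\ge2$. The inequality $c(\sigma_\gamma)^2\ge2^{j+1}$ also holds for $j=1$, unless $\sigma_\gamma$ is an $m$-cycle. Let there be $u$ such $m$-cycles. If $u\ge2$, their product has $m^{u-1}$ cycles, and $m^{2(u-1)}\ge2^u$. If $u=1$, then one of the other $\gamma$ supplies the missing factor $2$. So $c^2\ge2^\ell$.
\end{proof}

\subsection{Regular Action}

\begin{Lemma}\label{L:reg}
Let $A=S^\ell\rtimes A_1$ be in regular action of degree $n$. Then $c(\sigma)^2>n$ for all $\sigma\in A$.
\end{Lemma}

\begin{proof}
Let $y$ be the largest element order in $S$. Then $\abs S>2.09y^2$. For $S\ne\PSL_2(q)$ this follows from Lemma \ref{L:o}(a). For $\PSL_2(q)$ it follows from $y\le q$ if $q$ is odd, and $y=q+1$ if $q$ is even. As $A_1\le\sym_\ell$, we get $\ord(\sigma)^2\le(1.445y)^{2\ell}<n$.
\end{proof}

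\subsection{Diagonal Action}

\begin{Proposition}\label{P:diag}
Let $B$ be in diagonal action of degree $m=\abs S^{k-1}$, with socle $N$ of rank $r$. If $\sigma\in B$ has $c$ cycles, then $m<c^4$ and $r\le F(c)$.
\end{Proposition}

\begin{proof}
Put $o=o(S)$. As $B\le\Aut(S)\wr\sym_k$, we have $\ord(\sigma)\le o^k$. The non-trivial suborbits of $N$ are the orbits of $S$ on $S^{k-1}\setminus\{1\}$ under simultaneous conjugation.

Let $k=2$, so $r$ is the class number of $S$. If $S\ne\PSL_2(q)$, then $c>\abs S^{1/3}$ by Lemma \ref{L:o}(a). Also $r\le\abs S^{1/2}$ by \cite[Theorem 9]{GR}, and both claims follow.

If $S=\PSL_2(q)$ with $q$ odd, then $\ord(\sigma)\le(q+1)^2/2$. Indeed, if $\sigma$ interchanges the factors, then $\ord(\sigma)\le2(q+1)$. Otherwise its components have the same image in $\Out(S)$. If this image is non-trivial, their orders have a common factor. If it is trivial, each order is the characteristic or at most $(q+1)/2$. So for odd and even $q$ we get $c\ge q(q-1)/(q+1)$, hence $c\ge q-1$. As $r\le q+1$, both claims follow.

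Let $k\ge3$. Then $\ord(\sigma)<\abs S^{k/2}\le m^{3/4}$, so $m<c^4$ and $c\ge3$. We apply Lemma \ref{L:rank}(c), with $b$ the least size of a non-trivial conjugacy class of $S$. It suffices to have $2b\abs S^{k-1}\ge3o^{2k}$, and this inequality for $k$ implies it for $k+1$. It holds for $k=3$ if $o^3<\abs S$. It also holds for $k=3$ and $S=\PSL_2(q)$ with $q\ge7$, since $b\ge q(q-1)/2$. For $S=\alt_5$ we have $b=12$, and it holds for $k=4$. In the remaining case $S=\alt_5$, $k=3$, we have $\ord(\sigma)\le60$, and Lemma \ref{L:rank}(c) applies again.
\end{proof}

\subsection{Almost Simple Action}

\begin{Proposition}\label{P:AS}
Let $B$ be almost simple and primitive of degree $m$, with socle $S$ of rank $r$. Let $\sigma\in B$ have $c\ge3$ cycles, and suppose $m\ge2c^2$. Then $r\le F(c)$. Moreover $m<c^4$, unless $S$ is $\alt_m$ or $\PSL_d(q)$ in natural action.
\end{Proposition}

The proof occupies the rest of this section. We exclude the two natural actions, which have $r=2$. Put $o=o(S)$. From $2c^2\le m\le co$ we get
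\begin{equation}\label{small}
m\le o^2/2.
\end{equation}
The first claim holds if $r\le7=F(3)$. The second one holds if $m<81$, or if $m^3>o^4$.

\subsubsection{Sporadic Groups and Small Groups}

For the groups in Table \ref{Tb:Small}, we list all degrees which satisfy \eqref{small}, according to the atlas. In each case $r\le7$, and either $m<81$ or $m^3>o^4$. The remaining sporadic groups, as well as $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$, ${}^2F_4(2)'$ and ${}^2B_2(32)$, have $\mu(S)>o^2/2$. All these groups are excluded from now on.

\subsubsection{Alternating Groups}

Let $S=\alt_s$ with $s\ge10$.

\begin{Lemma}\label{L:sets}
Let $2\le k\le s/2$, $a=\lfloor s/2\rfloor$, $b=\lfloor k/2\rfloor$. Each $\sigma\in\sym_s$ has at least $\binom ab$ cycles on the $k$-sets, and $\binom sk\le2(a+1)\binom ab^2$.
\end{Lemma}

\begin{proof}
By \cite{LW}, $\sigma$ has at least as many cycles on $k$-sets as on $2b$-sets. Choose $\tau\in\sym_s$ with $\tau^2=(\tau\sigma)^2=1$. Each of $\tau$ and $\tau\sigma$ leaves $a$ disjoint pairs invariant, so it fixes at least $\binom ab$ sets of size $2b$. In any action of $\langle\sigma,\tau\rangle$, the numbers of fixed points of $\tau$ and of $\tau\sigma$ on one cycle of $\sigma$ add up to at most $2$. This proves the first claim.

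Next, $\binom{2a}{2b}=\sum_i\binom ai\binom a{2b-i}\le(2b+1)\binom ab^2$. The quotient $\binom{2a+1}k/\binom{2a}{2b}$ is $(2a+1)/(2b+1)$ for odd $k$, and at most $2$ for even $k$. The second claim follows.
\end{proof}

If $B$ acts on $k$-sets, then $c\ge\binom ab\ge a\ge5$. So $r=k+1\le c+1$, and $m\le2(a+1)c^2<c^4$.

If $B$ acts on the partitions into two sets of size $a$, then $c\ge\frac12\binom a{\lfloor a/2\rfloor}\ge a\ge5$. So $r=\lfloor a/2\rfloor+1\le c$, and $m\le4(a+1)c^2<c^4$.

The other actions violate \eqref{small}. Recall that $o^2<2.09^s$. For the partitions into $v\ge3$ sets of size $u$ we have $m=\prod_{j=2}^v\binom{ju-1}{u-1}$. Then $2m>2.09^{uv}$ for $(u,v)=(2,5),(3,4),(4,3)$. This inequality persists when $v$ is increased, and when $u$ is increased with $v=3$.

Finally let $B_1$ be primitive of degree $s$. Then $\abs{B_1}<3^s$ by \cite[Corollary 1.2]{Ma}, so $2m>s!/3^s>2.09^s$ for $s\ge15$. For $s\le12$ we have $o\le60$ and $m\ge2520$. For $s=13,14$ we have $o\le84$ and $m>10^5$.

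\subsubsection{The Groups $\PSL_2(q)$}

Here $o=q+1$, and $18\le m\le o^2/2$ gives $q\ge7$. Put $H=S_1$. For $1\ne x\in H$ we have $\chi(x)=\abs{C_S(x)}\,\abs{x^S\cap H}/\abs H$, and $\abs{C_S(x)}\le q+1$. So if no non-trivial class of $S$ contains more than $\kappa\abs H$ elements of $H$, then averaging $\chi$ over $H$ gives
\begin{equation}\label{kappa}
r\le m/\abs H+\kappa(q+1).
\end{equation}
We use Dickson's list of subgroups, see \cite[Tables 8.1, 8.2]{BHR}. Subfield subgroups for field extensions of odd degree have $m\ge q^2-1$, contrary to \eqref{small}.

\emph{$H$ dihedral.} Here $m=q(q\pm1)/2$, so $q\le2c+1$. Hence $m\le c(2c+2)<c^4$. We can take $\kappa=5/8$, and $m/\abs H\le(q+3)/2$. So $r\le\lfloor(9c+13)/4\rfloor\le F(c)$ for $c\ge4$. If $c=3$, then $q=7$, $m=21$, $\abs H=8$, and \eqref{kappa} gives $r\le7$.

\emph{$H=\PGL_2(q_0)$, $q=q_0^2$.} Here $m=q_0(q+1)/\gcd(2,q-1)$ and $q_0\ge4$. So $q_0\le c$ for even $q$, and $q_0\le2c-1$ for odd $q$. In either case $m<c^4$. With $\kappa=1/(q_0-1)$ we get $r\le q_0+2\le2c+1\le F(c)$.

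\emph{$H=\alt_4$, $\sym_4$ or $\alt_5$.} We can take $\kappa=2/3$, $3/8$, $1/3$, respectively. The bounds on $m$, together with \eqref{kappa} and $c\ge m/(q+1)$, leave the following.
\[
\begin{array}{c|cc|cc|cccc}
H&\alt_4&\alt_4&\sym_4&\sym_4&\alt_5&\alt_5&\alt_5&\alt_5\\
q&11&13&17&23&19&29&31&41,49,59,61\\\hline
c\ge&5&7&6&11&3&7&8&14\\
r\le&12&16&11&19&7&13&14&52
\end{array}
\]
In each column $r\le F(c)$ and $q+1<c^3$, so $m<c^4$.

\subsubsection{Other Classical Groups}

Let $S$ be unitary, symplectic or orthogonal. Then $\mu(S)$ is $q^3+1$ for $\PSU_3(q)$, it is $(q+1)(q^3+1)$ for $\PSU_4(q)$, and it exceeds $q^{2d-3}$ for $\PSU_d(q)$ with $d\ge5$. It exceeds $q^{2\rho-1}$ for $\PSp_{2\rho}(q)$ and $\Omega_{2\rho+1}(q)$ with $q\ge3$, and $q^{2\rho-2}$ for the remaining groups. By Section \ref{S:orders}, $\mu(S)^3>o^4$ in all these cases. So $m<c^4$.

Suppose that $S$ is orthogonal of dimension at least $7$, or symplectic with $q$ even. The bounds in \cite[Theorem 5.3.9]{KL}, and the atlas for $\Omega_7(3)$, show that the non-trivial character degrees of $S$ are at least $5o/4$. So $r\le F(c)$ by Lemma \ref{L:rank}(d).

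There remain $\PSL_d(q)$ and $\PSU_d(q)$ with $d\ge3$, and $\PSp_d(q)$ with $q$ odd. For $d\le12$ the maximal subgroups are listed in \cite[Chapter 8]{BHR}. For $d>12$ they are geometric, with orders given in \cite[Chapter 4]{KL}, or have order less than $q^{3d}$ (less than $q^{6d}$ in the unitary case) by \cite{Li}. Comparing the indices with \eqref{small} leaves only the following actions.
\begin{itemize}
\item[(i)] $\PSL_d(q)$ on subspaces of dimension or codimension $2$ or $3$, or on incident point--hyperplane pairs.
\item[(ii)] $\PSU_d(q)$ or $\PSp_d(q)$ on isotropic points, or on maximal totally isotropic subspaces with $d=4$ or $6$.
\item[(iii)] One of the following, where $K$ is the last term of the derived series of $S_1$.
\end{itemize}
{\small
\[
\begin{array}{|l|l|l|l|}\hline
S&K&m\ge&\mu(K)\ge\\\hline
\PSL_3(q_0^2),\ q_0\ge3&\PSL_3(q_0),\ \PSU_3(q_0)&q_0^3(q_0^3-1)(q_0^2+1)/3&13\\
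\PSL_4(q),\ \PSU_4(q),\ q\ge3&\PSp_4(q)&q^2(q^3-1)/2&q^3\\
\PSp_4(q),\ q\ge5&\PSL_2(q^2),\ \SL_2(q)\circ\SL_2(q)&q^2(q^2-1)/2&5\\\hline
\end{array}
\]}
In (i) and (ii) we have $r\le7$. In (iii) we have $2m\mu(K)\ge3o^2$, so $r\le F(c)$ by Lemma \ref{L:rank}(b) and (c).

It remains to show $m<c^4$ for $S=\PSL_d(q)$. This holds if $(m/o)^3>o$.
\begin{itemize}
\item For point--hyperplane pairs, $m/o=(q^{d-1}-1)/(q-1)$, which suffices.
\item For subspaces with $d\ge5$, we have $m/o>q^{d-3}$, which suffices.
\item For planes in $\FFF_q^4$, we have $m/o=(q^2+q+1)/(q+1)>q$. So $c\ge q+1$, and $c^4>m$.
\item In (iii), $(m/o)^3>o$ except for $S=\PSL_4(3)$, where $m=117$ and $o=40$. Here $c^4\le m$ forces $c=3$, so $\ord(\sigma)=39$ or $40$. There is no element of order $39$, and $117$ is not a sum of three divisors of $40$.
\end{itemize}

\subsubsection{Exceptional Groups of Lie Type}

Table \ref{Tb:Ex} shows that $\mu(S)>o^2/2$, unless $S={}^2B_2(q)$ or ${}^3D_4(q)$. (For $G_2(q)$ use $\abs{\Out(S)}^2\le2(q-1)$.) In the two remaining cases $\mu(S)^3>o^4$. By \cite{Su} and \cite{Kl}, the non-parabolic stabilizers have index greater than $q^3/2$ and $q^{13}$, respectively, contrary to \eqref{small}. For the parabolic ones $r\le4$. This proves Proposition \ref{P:AS}.\qed

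\subsection{Proof of Theorems \ref{T:main} and \ref{T:rank}}

Let $\sigma\in A$ have $c$ cycles.

\emph{Theorem \ref{T:main}.} Suppose that $A$ is affine. Choose a decomposition $V=W_1\oplus\dots\oplus W_\ell$ preserved by $A_1$, with $\ell$ maximal. The stabilizer of $W_1$ induces a primitive linear group $B_1$ on $W_1$, and $A\le B\wr\sym_\ell$ with $B=W_1\rtimes B_1$. If $m=\abs{W_1}\le4$, then $B_1\le\gL_1(m)$, which is case I(a). Otherwise Lemma \ref{L:prod} and Proposition \ref{P:affine} give case I.

The regular action is excluded by Lemma \ref{L:reg}. In the product action, Lemma \ref{L:prod} gives $\beta\in B$ with $c(\beta)^4\le m$. By Proposition \ref{P:diag}, $B$ is almost simple. Now Theorem \ref{T:FM} for $c(\beta)\le2$, and Proposition \ref{P:AS} for $c(\beta)\ge3$, give case II.\qed

\emph{Theorem \ref{T:rank}.} The affine case is Proposition \ref{P:affrank}. In the regular action, the rank is at most $(n+2)/3\le F(c)$ by Lemmas \ref{L:rank}(a) and \ref{L:reg}.

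In the product action, let $r$ be the rank of $N$, and let $\beta\in B$ have $t$ cycles. We claim that $r\le\max(2,t^2)$, and that $B$ has rank at most $F(t)$ if $t\ge2$. If $m<2t^2$, this follows from Lemma \ref{L:rank}(a) and (b). Otherwise it follows from Proposition \ref{P:diag}, Theorem \ref{T:FM} and Proposition \ref{P:AS}, since $F(t)\le t^2$. This settles $\ell=1$. For $\ell\ge2$, Lemma \ref{L:prodrank} bounds the rank of $A$ by $(c^2+c)/2\le F(c)$.\qed

\subsection{Tables}

\begin{table}[h!tp]
\caption{Small Groups and their Primitive Degrees $m\le o(S)^2/2$}\label{Tb:Small}
{\small
\[
\begin{array}{|l|c|l||l|c|l|}\hline
S&o(S)&m&S&o(S)&m\\\hline
\alt_7&12&7,15,21,35&\mathrm P\Omega_8^+(2)&30&120,135\\
\alt_8&15&8,15,28,35,56,105&\mathrm P\Omega_8^-(2)&30&119,136\\
\alt_9&20&9,36,84,120,126&{}^2B_2(8)&15&65\\
\PSL_3(3)&13&13,52&\M_{11}&11&11,12,55\\
\PSL_3(4)&21&21,56,105,120&\M_{12}&12&12,66\\
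\PSU_3(3)&12&28,36,63&\M_{22}&14&22,77\\
\PSU_3(5)&30&50,126,175&\M_{23}&23&23,253\\
\PSU_4(2)&12&27,36,40,45&\M_{24}&23&24\\
\PSU_4(3)&28&112,126,162,280&\mathrm J_2&24&100,280\\
\PSU_5(2)&24&165,176&\mathrm{HS}&30&100,176\\
\Sp_4(4)&20&85,120,136&\mathrm{McL}&30&275\\
\Sp_6(2)&15&28,36,63&\mathrm{Co}_3&30&276\\
\Sp_8(2)&30&120,136,255&&&\\\hline
\end{array}
\]}
\end{table}

\begin{table}[h!tp]
\caption{Exceptional Groups}\label{Tb:Ex}
{\small
\[
\begin{array}{|l|c|c||l|c|c|}\hline
S&o(S)\le&\mu(S)\ge&S&o(S)\le&\mu(S)\ge\\\hline
{}^2B_2(q),\ q\ge128&q^{3/2}&q^2+1&F_4(q)&q^7&q^{15}\\
{}^2G_2(q),\ q\ge27&q^{3/2}&q^3+1&E_6(q)&q^8&q^{16}\\
G_2(q),\ q\ge5&\abs{\Out(S)}(q^2+q+1)&\frac{q^6-1}{q-1}&{}^2E_6(q)&q^{10}&q^{21}\\
{}^3D_4(q),\ q\ge3&q^{13/2}&q^9&E_7(q)&q^{10}&q^{27}\\
{}^2F_4(q),\ q\ge8&q^5&q^{10}&E_8(q)&q^{28}&q^{57}\\\hline
\end{array}
\]}
\end{table}

\section{Application to Rational Functions}\label{S:App}

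Fried \cite{Fr} showed that $(g(X)-g(Y))/(X-Y)$ is irreducible for an indecomposable polynomial $g\in\CCC[Z]$, unless $g$ is linearly related to a power or a Chebyshev polynomial. For functions with more than one pole we obtain

\begin{Corollary}
Let $g(Z)\in\CCC(Z)$ be functionally indecomposable, with exactly $c\ge2$ distinct poles on the Riemann sphere. Then the numerator of $g(X)-g(Y)$ has at most $c(2c+1)/3$ irreducible factors. If $\deg g\ge c^4$, then the monodromy group of $g$ is as in Theorem \ref{T:main}.
\end{Corollary}

\begin{proof}
The Galois group $A$ of $g(Z)-t$ over $\CCC(t)$ is primitive by L\"uroth's Theorem. A generator of an inertia group over $t=\infty$ has one cycle for each pole. The irreducible factors in question correspond to the orbits of a point stabilizer of $A$. Now apply Theorems \ref{T:rank} and \ref{T:main}.
\end{proof}

\begin{thebibliography}{99}\small
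\bibitem{BHR} J. N. Bray, D. F. Holt, C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge Univ. Press, 2013.
\bibitem{Bu} A. A. Buturlakin, Spectra of finite simple groups $E_6(q)$ and ${}^2E_6(q)$, Algebra Logic 52 (2013); Spectra of the finite simple groups $E_7(q)$, Sib. Math. J. 57 (2016).
\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.
\bibitem{Feit} W. Feit, Some consequences of the classification of finite simple groups, Proc. Sympos. Pure Math. 37 (1980).
\bibitem{Fr} M. Fried, On a conjecture of Schur, Michigan Math. J. 17 (1970).
\bibitem{GZ} M. A. Grechkoseeva, M. A. Zvezdina, On spectra of automorphic extensions of finite simple groups $F_4(q)$ and ${}^3D_4(q)$, J. Algebra Appl. 15 (2016).
\bibitem{GMPS1} S. Guest, J. Morris, C. E. Praeger, P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, Trans. Amer. Math. Soc. 367 (2015); arXiv:1301.5166.
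\bibitem{GMPS2} S. Guest, J. Morris, C. E. Praeger, P. Spiga, Affine transformations of finite vector spaces with large orders or few cycles, J. Pure Appl. Algebra 219 (2015); arXiv:1306.1368.
\bibitem{GMPS3} S. Guest, J. Morris, C. E. Praeger, P. Spiga, Finite primitive permutation groups containing a permutation having at most four cycles, J. Algebra 454 (2016); arXiv:1307.6881.
\bibitem{GR} R. M. Guralnick, G. R. Robinson, On the commuting probability in finite groups, J. Algebra 300 (2006).
\bibitem{KS} W. M. Kantor, \'A. Seress, Large element orders and the characteristic of Lie-type simple groups, J. Algebra 322 (2009).
\bibitem{Kl} P. B. Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, J. Algebra 115 (1988).
\bibitem{KL} P. B. Kleidman, M. W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.
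\bibitem{Li} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, Proc. London Math. Soc. 50 (1985).
\bibitem{LPS} M. W. Liebeck, C. E. Praeger, J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, J. Austral. Math. Soc. Ser. A 44 (1988).
\bibitem{LW} D. Livingstone, A. Wagner, Transitivity of finite permutation groups on unordered sets, Math. Z. 90 (1965).
\bibitem{Ma} A. Mar\'oti, On the orders of primitive groups, J. Algebra 258 (2002).
\bibitem{Mu} P. M\"uller, Permutation groups with a cyclic two-orbits subgroup and monodromy groups of Siegel functions, arXiv:math/0110060; revised version in Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013).
\bibitem{ST} G. C. Shephard, J. A. Todd, Finite unitary reflection groups, Canad. J. Math. 6 (1954).
\bibitem{Su} M. Suzuki, On a class of doubly transitive groups, Ann. of Math. 75 (1962).
\bibitem{VGM} A. V. Vasil'ev, M. A. Grechkoseeva, V. D. Mazurov, Characterization of the finite simple groups by spectrum and order, Algebra Logic 48 (2009).
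\bibitem{Wi} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.
\end{thebibliography}
\end{document}
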